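\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbf K}
\newcommand{\KMW}[1]{\mathbf K_{#1}^{\mathrm{MW}}}
\newcommand{\HH}{\mathbf H}
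\newcommand{\ZA}{\mathbf Z_{\A^1}}
\newcommand{\HT}{\mathbf H_T}
\newcommand{\CellC}{\mathbf C^{\mathrm{cell}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Dop}{\mathscr D}

\title{Cubical chains and the motivic Bruhat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bruhat decomposition of a split reductive group defines a complex of
strictly \(\A^1\)-invariant sheaves with coefficients in the group algebra
of the maximal torus. H.~Liu and T.~Liu expressed its boundary in all
degrees through a coroot, a determinant weight, and a frame degree attached
to each Bruhat cover. We give a short proof of their formula. Every symbol
is represented by an algebraic cube in a Schubert cell, and its boundary is
the alternating sum of the faces. A count of dimensions of torus orbits
places the faces in the filtration, and one triangular matrix evaluates
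them. The proof treats the group and its basic affine space together and
works over every perfect field. The complexes of the flag variety and of
the maximal compact subgroup follow as corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the cells of a CW complex are parametrized by cubes, one finds the
boundary of a cell by examining the faces of its cube. The motivic Bruhat
complex has no characteristic maps of this kind in its definition. It comes
from a filtration by open subschemes, and its terms are homology sheaves of
Thom spaces. We show that its boundary can nevertheless be computed face by
face, with cubes whose vertices depend on a Milnor--Witt symbol.

Let \(k\) be a perfect field and \(G\) a pinned split connected reductive
\(k\)-group, with Borel subgroup \(B=TU\), roots \(\Phi\), simple roots
\(\alpha_i\), and Weyl group \(W\). Put \(\HT=\ZA[T]\). In degree
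\(p\geq1\), the cellular complexes of \(G\) and of \(G/U\) have one summand
\(\KMW p\otimes\HT\) for each \(a\in W\) of length \(p\). In degree zero
they equal \(\HT\).

Morel and Sawant defined the complex of \(G\) and found its differential in
degrees at most two \cite{MS}. H.~Liu and T.~Liu obtained a formula in all
degrees for semisimple simply connected groups in characteristic zero
\cite[Theorems~3.2 and~5.12]{LL}. That formula is the subject of this
paper.

\subsection*{Main result and method}

Theorem~\ref{thm:main} proves the formula of \cite{LL}, in the same bases
and with the same signs, without restriction on the characteristic or on
the isogeny type. There are three steps.

First, a symbol \((u_1)\cdots(u_p)\) is the class in the Thom space
\(\A^p/(\A^p-0)\) of the straight cube whose \(j\)-th coordinate runs from
\(1\) to \(u_j\). Its boundary is the alternating sum of its faces
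(Lemma~\ref{lem:cube}). Second, we map this cube to \(G\) by the
Bott--Samelson coordinates of a Schubert cell. Away from the coordinate
axes this map meets only strata of codimension at most \(p-2\)
(Lemma~\ref{lem:axes}), so each face can contribute at one point only.
Third, the Gauss decomposition in \(SL_2\) identifies that point and shows
that the normal derivative there is triangular (Lemma~\ref{lem:face}).

The flag and compact-group comparisons of \cite[Theorems~7.1 and~6.6]{LL}
are recovered in Section~\ref{sec:special}. The main theorem does not
depend on that section.

\subsection*{The local operator}

Fix a reduced word \(\mathbf a=(i_1,\ldots,i_p)\) for each \(a\in W\). For
a position \(q\), put \(d=s_{i_{q+1}}\cdots s_{i_p}\) and
\begin{equation}\label{eq:data}
 \lambda_{a,q}=d^{-1}\alpha_{i_q}^\vee,\qquad
 \sigma_{a,q}=\sum_{\beta\in\Phi^+\cap d\Phi^-}
   \ang{\beta,\alpha_{i_q}^\vee}.
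\end{equation}
Suppose that omitting the \(q\)-th letter leaves a reduced word for \(b\),
and let \(\vartheta_{a,q}\) be the class of the Jacobian comparing the
coordinates of this word with those of \(\mathbf b\). The theorem says that
the component of the boundary from \(a\) to \(b\) is
\begin{equation}\label{eq:formula}
 (u_1)\cdots(u_p)\otimes[t]\longmapsto
 (-1)^{q-1}\vartheta_{a,q}
 \Bigl(\ang{u_q^{\sigma_{a,q}}}\,\xi_q\otimes[\lambda_{a,q}(u_q)t]
       -\xi_q\otimes[t]\Bigr),
\end{equation}
where \(\xi_q=(u_1)\cdots\widehat{(u_q)}\cdots(u_p)\), and that all other
components vanish. In our proof the two terms are the two faces
\(z_q=u_q\) and \(z_q=1\) of the cube.

\subsection*{Relation to previous work}

The proof in \cite[Lemmas~5.2--5.10]{LL} isolates two adjacent strata,
shows by normality of Schubert varieties that their union is smooth, and
computes a clutching map between two tubular charts with the Chevalley
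commutator relations. The same authors treat flag varieties in
characteristic different from two in \cite{LLflag}. There they restrict the
normal bundle of such a union to a root curve, take a Rost--Schmid residue,
and fix the signs by real realization. Our proof needs no two-stratum
model, normality theorem, commutator computation, residue, or realization.
It uses homotopy purity, the foundations in \cite{Morel}, and the Bruhat
decomposition. We take the statement and the conventions from \cite{LL},
but none of its results.

The ingredients have clear precedents. Faces of cubes give the real
incidence numbers in the work of Rabelo--San Martin \cite{RSM} and
Patr\~ao--Sandoval \cite{PS}, and Liu--Peng use cubical cells for toric
varieties \cite{LP}. Matszangosz, following a method of Vassiliev, takes
opposite Bruhat cells as transversal slices in real flag manifolds of type
\(A\) \cite[Sections~2.1 and~3]{Mat}. The dimension of an intersection of
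opposite cells is classical \cite{Deodhar,Richardson}.
Lemma~\ref{lem:slice} is the usual formula for the local \(\A^1\)-degree at
a simple zero \cite{KW}, and the rank-one factorization and the motion of
the coroot through the tail also appear in \cite[Lemma~5.8]{LL}. What we
add is the representation of Thom symbols by algebraic cubes in a Schubert
cell, which reduces the whole differential to derivatives at single points.

\section{Cellular chains and algebraic cubes}\label{sec:cubes}

For an open subscheme \(V\) of a smooth \(k\)-scheme \(Y\), write
\(\HH_n(Y,V)\) for the \(n\)-th \(\A^1\)-homology sheaf of
\(\Z[Y]/\Z[V]\), and put \(\ZA[Y]=\HH_0(Y,\varnothing)\). These sheaves are
strictly \(\A^1\)-invariant, and tensor products are formed in that
category. The cellular complex of an open filtration \(\Omega_\bullet\) has
terms \(\HH_p(\Omega_p,\Omega_{p-1})\). Its differential is the connecting
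morphism of the triple \((\Omega_p,\Omega_{p-1},\Omega_{p-2})\)
\cite[Section~2.3]{MS}. We use three standard facts. For the first two, see
\cite[Chapters~2, 3 and~6]{Morel} and \cite[Section~2]{MS}.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item One has \(\ZA[\Gm]=\Z\oplus\KMW1\), with \((u)=[u]-[1]\) and
\((eu)=(e)+\ang e(u)\). Put \(\KK_n=(\KMW1)^{\otimes n}\), so that
\(\KK_n=\KMW n\) for \(n\geq1\) and \(\KK_0=\Z\). A morphism from
\(\KK_n\otimes\HT\) to a strictly \(\A^1\)-invariant sheaf is determined by
its values on the symbols \((u_1)\cdots(u_n)\otimes[t]\) over finitely
generated separable extensions \(F/k\).

\item Let \(E_n\) be the pair \((\A^n,\A^n-0)\). The connecting morphism
identifies \(\HH_1(E_1)\) with \(\KMW1\subset\ZA[\Gm]\). For smooth \(S\),
the cross product, taken in the order of the coordinates, then gives an
isomorphism \(\KK_n\otimes\ZA[S]\cong\HH_n(E_n\times S)\).

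\item For a smooth closed subscheme \(Z\subset Y\) there is a purity
equivalence \(Y/(Y-Z)\simeq\Th(N_{Z/Y})\), which is the identity for the
zero section of a vector bundle. It is natural for morphisms of smooth
pairs \(f:(Y',Z')\to(Y,Z)\) such that \(f^{-1}(Z)=Z'\) and
\(N_{Z'/Y'}\to f^*N_{Z/Y}\) is an isomorphism. See
\cite[Section~3, Theorem~2.23]{MV}, and \cite[Theorem~3.23]{Hoyois} or
\cite[Theorem~2.3.1]{ADO} for naturality.
\end{enumerate}

Let \(F\) be a field as in (F1). Morphisms and homotopies over \(F\) are
tacitly spread out over a smooth model of \(F\). By (F2), a morphism
\(f:\A^n_F\to Y\) with \(f(\A^n_F-0)\subset V\) induces
\[
 f_*:\KK_n(F)\longrightarrow\HH_n(Y,V)(F).
\]
This map is invariant under \(\A^1\)-homotopies through such morphisms, and
it is zero if \(f\) lands in \(V\).

Let \(Z\subset Y\) be smooth and closed of codimension \(n\). A
\emph{slice} through \(x\in Z(F)\) is a morphism \(f:\A^n_F\to Y\) such that
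\(f(0)=x\), no other point maps to \(Z\), and the normal derivative
\(\nu_f:F^n\to N_{Z/Y,x}\) is invertible. When \(n=0\), the factor
\(\ang{1}\) below is read as \(1\in\Z\).

\begin{lemma}\label{lem:slice}
If \(f\) and \(g\) are slices through the same point, then
\[
 f_*\xi=g_*\bigl(\ang{\det(\nu_g^{-1}\nu_f)}\,\xi\bigr)
 \quad\text{in }\HH_n(Y,Y-Z)(F)
\]
for every \(\xi\in\KK_n(F)\).
\end{lemma}

\begin{proof}
By (F3), \(f_*\) and \(g_*\) are induced by the linear maps \(\nu_f\) and
\(\nu_g\) to the normal bundle. So it suffices to show that a matrix in
\(GL_n(F)\) acts on \(\HH_n(E_n)(F)\) by the class of its determinant.
Elementary matrices are homotopic to the identity. The matrix
\(\diag(e,1,\ldots,1)\) acts on the first factor by
\((u)\mapsto[eu]-[e]=\ang e(u)\). These matrices generate \(GL_n(F)\).
\end{proof}

Let \(L\subset\A^p\) be the union of the coordinate axes.

\begin{lemma}\label{lem:cube}
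Let \(V''\subset V'\subset V\) be open immersions of smooth schemes, and
let \(f:\A^p_F\to V\) send \(\A^p_F-0\) to \(V'\) and \(\A^p_F-L\) to
\(V''\). For \(u\in F^\times\), let \(f^{q,u}:\A^{p-1}_F\to V'\) be the
restriction of \(f\) to the hyperplane \(z_q=u\). Then, in
\(\HH_{p-1}(V',V'')(F)\),
\[
 \partial f_*\bigl((u_1)\cdots(u_p)\bigr)
 =\sum_{q=1}^p(-1)^{q-1}
   \bigl(f^{q,u_q}_*\xi_q-f^{q,1}_*\xi_q\bigr),
\]
where \(\xi_q=(u_1)\cdots\widehat{(u_q)}\cdots(u_p)\).
\end{lemma}

\begin{proof}
The hyperplane \(z_q=u\) avoids \(0\) and meets \(L\) only at its own
origin, so the right side is defined.

We use the cubical form of the Suslin--Voevodsky singular complex. For an
abelian presheaf \(\mathcal F\), let \(C_n\mathcal F(S)\) be
\(\mathcal F(\A^n\times S)\) modulo the elements pulled back along a
projection that forgets one of the coordinates \(r_1,\ldots,r_n\). The
differential is \(\sum_q(-1)^{q-1}(|_{r_q=1}-|_{r_q=0})\). This
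construction is exact in \(\mathcal F\), and the product of cubes is a
chain map. For \(n\geq1\), scaling the coordinates gives an
\(\A^1\)-homotopy from the identity of \(C_n\mathcal F\) to zero. Hence
\(\mathcal F=C_0\mathcal F\to C_*\mathcal F\) is an \(\A^1\)-equivalence.
Relative cubical cycles therefore define classes in \(\A^1\)-homology,
compatibly with connecting morphisms and cross products.

The path \(r\mapsto1+r(u-1)\) has boundary \([u]-[1]\), so it represents
\((u)\) in \(\HH_1(E_1)(F)\). Thus \((u_1)\cdots(u_p)\) is represented by
\[
 \gamma(r_1,\ldots,r_p)
 =\bigl(1+r_1(u_1-1),\ldots,1+r_p(u_p-1)\bigr).
\]
The faces \(r_q=1\) and \(r_q=0\) of \(\gamma\) are the cubes representing
\(\xi_q\) in the hyperplanes \(z_q=u_q\) and \(z_q=1\). The asserted
formula is the cubical boundary of \(f\circ\gamma\).
\end{proof}

\section{The Bruhat model}\label{sec:bruhat}

For the structure theory recalled here, see
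\cite[Chapters~8 and~9]{Springer}. Let \(B^-=TU^-\) be the opposite Borel
subgroup, and let \(\varphi_i:SL_2\to G\) be given by the pinning. Put
\[
 x_i(z)=\varphi_i\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
 n_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For a reduced word \(\mathbf a=(i_1,\ldots,i_p)\), the product
\(n_a=n_{i_1}\cdots n_{i_p}\) depends only on \(a\). The stratum
\(Y_a=B^-n_aB\) has codimension \(\ell(a)\) in \(G\), and
\begin{equation}\label{eq:stratum}
 (U^-\cap n_aU^-n_a^{-1})\times T\times U\xrightarrow{\ \sim\ }Y_a,
 \qquad(g,t,g')\longmapsto gn_atg'.
\end{equation}
The sets \(\Omega_p=\bigcup_{\ell(a)\leq p}Y_a\) are open, and
\(\Omega_p-\Omega_{p-1}\) is the disjoint union of the \(Y_a\) with
\(\ell(a)=p\). We filter \(G/U\) and \(G/B\) by the images of the
\(\Omega_p\).

\subsection{Schubert coordinates}

The inversion set \(I(a)=\Phi^+\cap a\Phi^-\) consists of the \(p\)
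distinct roots \(\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}\). They are
the roots of the group \(V_a=U\cap n_aU^-n_a^{-1}\). Define
\[
 P_{\mathbf a}:\A^p\longrightarrow G,\qquad
 P_{\mathbf a}(z)=x_{i_1}(z_1)n_{i_1}\cdots x_{i_p}(z_p)n_{i_p}.
\]
Moving the \(n_i\) to the right writes \(P_{\mathbf a}(z)n_a^{-1}\) as the
ordered product of the root subgroups of \(\beta_1,\ldots,\beta_p\). Hence
\(P_{\mathbf a}\) is an isomorphism onto \(V_an_a\).

Identify the tangent spaces of \(G\) with its Lie algebra \(\mathfrak g\)
by right translation. The tangent space of \(Y_a\) at \(n_at\) is
\(\mathfrak b^-+\Ad(n_a)\mathfrak b\). The normal space is therefore
\begin{equation}\label{eq:normal}
 N_{Y_a/G,\,n_at}=\bigoplus_{\beta\in I(a)}\mathfrak g_\beta,
\end{equation}
with the projection from \(\mathfrak g\) killing the other weight spaces.
In particular, the normal derivative of \(z\mapsto P_{\mathbf a}(z)t\) at
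\(0\) is invertible.

\begin{lemma}\label{lem:axes}
The map \(P_{\mathbf a}\) sends \(\A^p\), \(\A^p-0\), and \(\A^p-L\) into
\(\Omega_p\), \(\Omega_{p-1}\), and \(\Omega_{p-2}\), respectively.
\end{lemma}

\begin{proof}
We may assume \(k\) algebraically closed. The map
\(z\mapsto P_{\mathbf a}(z)B\) identifies \(\A^p\) with the \(B\)-orbit of
\(n_aB\) in \(G/B\), and \(T\) acts on \(z_j\) with weight \(\beta_j\).
Since \(\mathfrak b+\mathfrak b^-=\mathfrak g\), this orbit is transverse
to every \(B^-\)-orbit. So the \(T\)-stable set
\(P_{\mathbf a}^{-1}(Y_b)\) is empty or has dimension \(p-\ell(b)\). Any
two distinct positive roots are linearly independent. Hence, for
\(m=0,1,2\), a point with at least \(m\) nonzero coordinates has a
\(T\)-orbit of dimension at least \(m\). If that point maps to \(Y_b\),
then \(\ell(b)\leq p-m\).
\end{proof}

\subsection{The chain groups}

From now on \(\mathbf a\) is the word fixed for \(a\). By
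Lemma~\ref{lem:axes} and (F2), the map
\((z,t)\mapsto P_{\mathbf a}(z)t\) induces a right \(\HT\)-linear morphism
\[
 \iota_a:\KK_p\otimes\HT\longrightarrow
 \HH_p(\Omega_p,\Omega_{p-1})=\CellC_p(G).
\]
Composing with the projection gives a morphism to \(\CellC_p(G/U)\), also
denoted by \(\iota_a\).

\begin{proposition}\label{prop:bases}
For \(Y=G\) and for \(Y=G/U\), the \(\iota_a\) give an isomorphism
\[
 \bigoplus_{\ell(a)=p}\KK_p\otimes\HT\xrightarrow{\ \sim\ }\CellC_p(Y).
\]
The projection induces an isomorphism of right \(\HT\)-complexes
\(\CellC_*(G)\cong\CellC_*(G/U)\) preserving these bases.
\end{proposition}

\begin{proof}
By (F3), \(\CellC_p(G)\) is the sum of the degree-\(p\) homology sheaves of
the Thom spaces of the \(Y_a\) with \(\ell(a)=p\). The derivative of
\(P_{\mathbf a}(z)t\) frames the normal bundle along \(n_aT\). Translation
by the two unipotent factors in \eqref{eq:stratum} extends this frame to
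\(Y_a\cong\A^m\times T\). By naturality of purity, \(\iota_a\) is induced
by the inclusion \(E_p\times0\times T\to E_p\times\A^m\times T\), which is
an \(\A^1\)-equivalence. For \(G/U\), omit the factor \(U\) in
\eqref{eq:stratum}. The projection is a filtered \(T\)-equivariant map that
commutes with the \(\iota_a\), which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:conventions}
These are the bases of \cite{LL}. Left translation by \(n_{w_0}\), where
\(w_0\) is the longest element, carries \(Y_a\) to \(Bw_0aB\), and hence
\(\Omega_\bullet\) to the filtration of \cite{MS,LL}. The basis of a summand
depends only on a base point and on the normal frame along its
\(T\)-orbit. In \cite[Section~2.3]{LL} the base point is \(n_{w_0}n_a\),
and the frame comes from the chart \(\Phi_{\mathbf a}\) characterized by
\(\Phi_{\mathbf a}(z)n_{w_0}n_a=n_{w_0}P_{\mathbf a}(z)\). In particular
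\(\Phi_{\mathbf a}^{-1}\Phi_{\mathbf a'}=P_{\mathbf a}^{-1}P_{\mathbf a'}\)
for two reduced words of the same element.
\end{remark}

\section{The boundary in all degrees}\label{sec:boundary}

Fix \(a\) and a position \(q\). Write \(\mathbf a=(\mathbf c,i,\mathbf d)\),
where \(i=i_q\). Let \(c,d\in W\) be the elements with words \(\mathbf c\)
and \(\mathbf d\), and put \(b=cd\) and \(\alpha=\alpha_i\). The data
\eqref{eq:data} are
\[
 \lambda=d^{-1}\alpha^\vee,\qquad
 \sigma=\sum_{\beta\in I(d)}\ang{\beta,\alpha^\vee}.
\]
Call the deletion \emph{reduced} if \(\ell(b)=p-1\). In that case
\(P_{\mathbf b}^{-1}P_{(\mathbf c,\mathbf d)}\) is an automorphism of
\(\A^{p-1}\) fixing \(0\). Its Jacobian is a constant
\(J=J_{a,q}\in k^\times\), and \(\vartheta_{a,q}=\ang J\). Since
\(b=s_{\beta_q}a\), different positions give different elements \(b\).

\begin{construction}\label{constr:D}
Let \(\Gm\) act on \(E_{p-1}\times T\) by \(u^\sigma\) on the first
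coordinate and by translation by \(\lambda(u)\) on \(T\). If \(p=1\), there
is no first coordinate and \(\sigma=0\). The action induces a morphism
\(\ZA[\Gm]\otimes\KK_{p-1}\otimes\HT\to\KK_{p-1}\otimes\HT\). Let
\(\Dop_{\lambda,\sigma}\) be its restriction to the summand \(\KK_1\) of
\(\ZA[\Gm]\). By the computation in Lemma~\ref{lem:slice},
\[
 \Dop_{\lambda,\sigma}\bigl((u)\otimes\xi\otimes[t]\bigr)
 =\ang{u^\sigma}\xi\otimes[\lambda(u)t]-\xi\otimes[t].
\]
Let \(\cut_q:\KK_p\to\KK_1\otimes\KK_{p-1}\) be the symmetry of
\(\KK_1^{\otimes p}\) that moves the \(q\)-th factor to the front. It sends
\((u_1)\cdots(u_p)\) to \((u_q)\otimes\xi_q\).
\end{construction}

\begin{lemma}\label{lem:face}
Let \(u\in F^\times\), and let \(f\) be the restriction of
\(P_{\mathbf a}\) to \(z_q=u\). For \(\xi\in\KK_{p-1}(F)\), the following
holds in \(\CellC_{p-1}(G)(F)\):
\[
 f_*\xi=
 \begin{cases}
  \iota_b\bigl(\ang{Ju^\sigma}\,\xi\otimes[\lambda(u)]\bigr)
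    &\text{if the deletion is reduced},\\
  0&\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:axes}, \(f\) is a map of pairs
\(E_{p-1}\to(\Omega_{p-1},\Omega_{p-2})\) over \(F\). Applying
\(\varphi_i\) to
\[
 \begin{pmatrix}u&-1\\1&0\end{pmatrix}
 =\begin{pmatrix}1&0\\u^{-1}&1\end{pmatrix}
  \begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}
  \begin{pmatrix}1&-u^{-1}\\0&1\end{pmatrix}
\]
gives \(x_i(u)n_i=x_-hx_+\), where \(x_\pm\) lies in the root subgroup of
\(\pm\alpha\) and \(h=\alpha^\vee(u)\). Write \(P_{\mathbf c}=n_cv\) and
\(P_{\mathbf d}=v'n_d\). Then \(v\) and \(v'\) parametrize the groups
\(n_c^{-1}V_cn_c\subset U^-\) and \(V_d\subset U\), and both equal \(1\) at
the origin. Since \(hn_d=n_d\lambda(u)\), we have
\[
 f=n_c\,v\,x_-hx_+\,v'\,n_d
  =(n_cx_-n_c^{-1})\,\tilde f\,(n_d^{-1}x_+n_d),
\]
where
\begin{equation}\label{eq:ftilde}
 \tilde f=n_c\,(x_-^{-1}vx_-)\,
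   \bigl((hx_+)v'(hx_+)^{-1}\bigr)\,n_d\,\lambda(u).
\end{equation}
The word \(\mathbf a\) is reduced, so \(c\alpha\) and \(d^{-1}\alpha\) are
positive. The two outer factors therefore lie in root subgroups of \(U^-\)
and of \(U\). Left translation by \(U^-\) and right translation by \(U\)
preserve every stratum. Scaling the parameters of the outer factors to
zero thus gives a homotopy of maps of pairs, and \(f_*=\tilde f_*\).

The point \(\tilde f(0)=n_cn_d\lambda(u)\) lies in \(Y_b\). If the deletion
is not reduced, then \(\ell(b)\leq p-2\). In that case \(\tilde f\) lands in
\(\Omega_{p-2}\), and \(f_*=0\).

Suppose that the deletion is reduced, so that \(n_cn_d=n_b\). We compare
\(\tilde f\) with the following slice through the same point:
\[
 f_0=P_{(\mathbf c,\mathbf d)}\,\lambda(u)=n_c\,v\,v'\,n_d\,\lambda(u).
\]
Identify the tangent space at this point with \(\mathfrak g\) by
\(g\mapsto n_cgn_d\lambda(u)\). By \eqref{eq:normal}, the normal space of
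\(Y_b\) becomes the sum of the root spaces for
\(c^{-1}I(b)=c^{-1}I(c)\sqcup I(d)\). This sum is
\(\mathfrak v\oplus\mathfrak v'\), where
\(\mathfrak v\subset\mathfrak u^-\) and \(\mathfrak v'\subset\mathfrak u\)
are the Lie algebras of the groups parametrized by \(v\) and \(v'\). The
derivative of \(f_0\) is an isomorphism onto it. By \eqref{eq:ftilde},
\(\nu_{\tilde f}\,\nu_{f_0}^{-1}\) is obtained by applying
\(\Ad(x_-^{-1})\) to \(\mathfrak v\) and \(\Ad(hx_+)\) to \(\mathfrak v'\),
and then projecting to \(\mathfrak v\oplus\mathfrak v'\).

Now \(\Ad(x_-^{-1})\) preserves \(\mathfrak u^-\) and \(\Ad(hx_+)\)
preserves \(\mathfrak u\), so this matrix is block diagonal. With the root
vectors ordered by height, both blocks are triangular. The diagonal entries
are \(1\) on \(\mathfrak v\) and \(u^{\ang{\beta,\alpha^\vee}}\), for
\(\beta\in I(d)\), on \(\mathfrak v'\). The determinant is \(u^\sigma\).

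Hence \(\tilde f\) is a slice. Its determinant relative to \(f_0\) is
\(u^\sigma\), and that of \(f_0\) relative to \(P_{\mathbf b}\lambda(u)\) is
\(J\). The slice \(P_{\mathbf b}\lambda(u)\) induces
\(\xi\mapsto\iota_b(\xi\otimes[\lambda(u)])\), so Lemma~\ref{lem:slice}
completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let \(G\) be a pinned split connected reductive group over a perfect field.
In the bases of Proposition~\ref{prop:bases}, the cellular complexes of
\(G\) and \(G/U\) have the same differential. Its component from the
\(a\)-summand to the \(b\)-summand is zero unless \(b\) arises from
\(\mathbf a\) by a reduced deletion. If the deleted position is \(q\), the
component is
\[
 \partial_{a,b}=(-1)^{q-1}\,\vartheta_{a,q}\,
 \Dop_{\lambda_{a,q},\sigma_{a,q}}\circ(\cut_q\otimes\operatorname{id}_{\HT}).
\]
On symbols it is given by \eqref{eq:formula}.
\end{theorem}

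\begin{proof}
By Proposition~\ref{prop:bases} it suffices to treat \(G\). By (F1) and
right \(\HT\)-linearity, it suffices to evaluate on
\((u_1)\cdots(u_p)\otimes[1]\) over a field \(F\). Lemma~\ref{lem:axes}
allows us to apply Lemma~\ref{lem:cube} to \(P_{\mathbf a}\) and the triple
\((\Omega_p,\Omega_{p-1},\Omega_{p-2})\). Evaluating the faces by
Lemma~\ref{lem:face}, with \(u=u_q\) and with \(u=1\), we obtain
\begin{multline*}
 \partial\,\iota_a\bigl((u_1)\cdots(u_p)\otimes[1]\bigr)\\
 =\sum_q(-1)^{q-1}\iota_{s_{\beta_q}a}
 \Bigl(\ang{J_{a,q}u_q^{\sigma_{a,q}}}\,\xi_q\otimes[\lambda_{a,q}(u_q)]
       -\ang{J_{a,q}}\,\xi_q\otimes[1]\Bigr),
\end{multline*}
where the sum runs over the reduced deletions. This is the stated formula.
\end{proof}

\begin{remark}
Our \(\cut_q\) is the composite that defines the cut map in
\cite[Construction~5.1]{LL}. It equals \(\varepsilon^{q-1}\) times the
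unpermuted splitting \(\KK_p\cong\KK_1\otimes\KK_{p-1}\), where
\(\varepsilon=-\ang{-1}\). The display following that definition shows both
the permuted symbol and the factor \(\varepsilon^{q-1}\). The symmetry must
be counted only once, as it is in the \(SL_3\) example of \cite{LL}.
Counting it twice would give \(\partial^2\neq0\) for \(SL_2\times SL_2\).
\end{remark}

\begin{example}
For \(G=SL_3\) and \(\mathbf a=(1,2)\),
\[
 P_{\mathbf a}(z_1,z_2)=
 \begin{pmatrix}z_1&-z_2&1\\1&0&0\\0&1&0\end{pmatrix}.
\]
In \(\Omega_1\), the stratum \(Y_{s_i}\) is cut out by the \(i\)-th leading
principal minor, which here equals \(z_i\). The face \(z_1=u\) thus crosses
\(Y_{s_2}\) with equation \(z_2\), and \(\lambda(u)=\diag(u,1,u^{-1})\). On
the reference slice \(P_{(2)}(z)\lambda(u)\) the same minor equals \(uz\).
The ratio is \(u^{-1}\), in agreement with
\(\sigma=\ang{\alpha_2,\alpha_1^\vee}=-1\).
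\end{example}

\section{Torus augmentation and real realization}\label{sec:special}

\begin{corollary}\label{cor:flag}
The projection induces an isomorphism
\(\CellC_*(G/U)\otimes_{\HT}\Z\cong\CellC_*(G/B)\). On the flag variety, a
reduced deletion contributes \(0\) if \(\sigma_{a,q}\) is even and
\((-1)^{q-1}\vartheta_{a,q}\,\eta\) if it is odd.
\end{corollary}

\begin{proof}
As in Proposition~\ref{prop:bases}, the map \(z\mapsto P_{\mathbf a}(z)B\)
identifies the \(a\)-summand of \(\CellC_p(G/B)\) with \(\KK_p\). The
projection is a chain map sending \(\iota_a(\xi\otimes[t])\) to \(\xi\), so
it is base change along the augmentation. In \eqref{eq:formula}, the factor
\(\ang{u^\sigma}-1\) is \(0\) or \(\eta(u)\) according to the parity of
\(\sigma\). Finally, \(\eta(u_q)\xi_q=\eta(u_1)\cdots(u_p)\), because
\(\varepsilon\eta=\eta\).
\end{proof}

Now let \(k=\R\), and let \(G\) be semisimple and simply connected. Let
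\(K\) be the maximal compact subgroup compatible with the pinning, and put
\(M=K\cap T(\R)\cong\pi_0T(\R)\). Write \(\psi_i(r)\) for the image under
\(\varphi_i\) of the rotation through \(\pi r\), so that
\(\psi_i(1/2)=n_i\). By \cite[Sections~3--5]{PS}, \(K\) is a CW complex
with one cell for each \((a,m)\in W\times M\) and characteristic maps
\[
 [0,1]^p\longrightarrow K,\qquad
 r\longmapsto\psi_{i_1}(r_1)\cdots\psi_{i_p}(r_p)\,m.
\]
The open cell indexed by \((a,m)\) projects bijectively to the real points
of \(Bn_aB/B\). The next proof lifts to \(K\) an argument given for flag
manifolds in \cite[Section~4]{LLflag}.

\begin{corollary}\label{cor:real}
The inclusion of \(K\) induces an isomorphism of right \(\Z[M]\)-complexes
from \(C_*^{\mathrm{CW}}(K;\Z)\) to the complex with terms
\(H_p(\Omega_p(\R),\Omega_{p-1}(\R);\Z)\). The same holds for the
filtration of \(G/U\). A reduced deletion contributes
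\[
 (-1)^{q-1}\sgn(J_{a,q})
 \bigl((-1)^{\sigma_{a,q}}[\lambda_{a,q}(-1)]-[1]\bigr)\in\Z[M].
\]
\end{corollary}

\begin{proof}
The components of \(Y_a(\R)\) are contractible and indexed by \(M\). By the
topological Thom isomorphism, the target in degree \(p\) is free on the
cubes \(P_{\mathbf a}(1-2r_1,\ldots,1-2r_p)\,m\). These are the cubes of
Lemma~\ref{lem:cube} with every \(u_j=-1\).

Since \(Bn_aB=P_{\mathbf a}(\A^p)B\), Lemma~\ref{lem:axes} shows that the
\(p\)-skeleton of \(K\) lies in \(\Omega_p(\R)\). It also shows that the
cell \((a,m)\) meets \(\Omega_p-\Omega_{p-1}\) only at its centre \(n_am\).
The \(j\)-th partial derivative of the characteristic map there is
\(\pi\Ad(n_{i_1}\cdots n_{i_{j-1}})(e_{-\alpha_{i_j}}-e_{\alpha_{i_j}})\),
where \(e_{\pm\alpha_i}\) are the pinned root vectors. The first term lies
in \(\mathfrak u^-\) and is tangent to \(Y_a\). The normal derivatives of
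the cell and of the corresponding cube thus differ by a positive scalar,
and the two have the same class. So the inclusion is a chain map taking a
basis to a basis. The argument for \(G/U\) is the same.

The boundary is computed as in Theorem~\ref{thm:main}. In singular homology
Lemma~\ref{lem:cube} is the definition of the boundary of a cube, and
Lemma~\ref{lem:slice} holds with the sign of the determinant in place of
its class. Lemma~\ref{lem:face}, with \(u=-1\) and \(u=1\), then gives the
stated coefficient.
\end{proof}

This is the incidence formula of \cite[Theorem~1.2]{PS}, with its
orientation sign equal to \(\sgn(J_{a,q})\).

\end{document}
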